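\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{An elementary approach to the G-biliaison of symmetric ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Gorla's theorem that every
symmetric mixed ladder determinantal ideal is reached from an ideal of
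linear forms by ascending elementary G-biliaisons. Each step is
multiplication by a monic linear polynomial. The proof uses no Gr\"obner
bases and no earlier result on determinantal ideals.
\end{abstract}

\subjclass{14M06, 13C40, 14M12}

\keywords{G-biliaison, symmetric ladder, minor, radical ideal,
Cohen-Macaulay ideal.}

\maketitle

\section*{Introduction}

Determinantal ideals supply many of the known examples of glicci ideals,
that is, of ideals in the Gorenstein liaison class of a complete
intersection. For minors of mixed size in a ladder of a symmetric matrix,
Gorla \cite[Theorem~2.4]{go10} proved a more precise result: a finite
sequence of ascending elementary G-biliaisons leads from an ideal of linear
forms to the ideal of minors.

Most of the work behind that theorem goes into showing that the ideals on
which the biliaisons are performed are Cohen-Macaulay and generically
Gorenstein. In \cite{go10} this is done beforehand. One enlarges the ladder,
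localizes, and appeals to Conca's theorem \cite[Theorem~1.13]{co94} that
minors of a fixed size in a symmetric ladder define a Cohen-Macaulay domain.
A second localization argument gives the heights, and a relation among
minors is taken from \cite{go07}.

In this paper we show that this preparation can be dispensed with. The
biliaisons are those of \cite{go10}, but we write each one as multiplication
by a polynomial which is monic in a corner indeterminate. Comparing leading
coefficients then shows that the new ideal is radical, and the depth lemma
shows that it is Cohen-Macaulay. Since radical ideals are generically
Gorenstein, a single induction supplies its own hypotheses, and primality is
never needed. The tools are Laplace expansion, prime avoidance, and basic
properties of depth.

Section~1 contains the notation and two consequences of Laplace expansion
(Lemmas~\ref{prune} and~\ref{identity}). In Section~2 we discuss related
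methods, isolate the inductive step (Lemma~\ref{monic}), and prove Gorla's
theorem (Theorem~\ref{main} and Corollary~\ref{glicci}). As a complement,
Proposition~\ref{prime} deduces from the same induction that the ideals are
prime.

\section{Minors in a symmetric ladder}

Throughout, $K$ is a field, $X=(x_{ij})$ is the generic symmetric matrix of
size $n\times n$, and $R=K[X]$. Write $[m]=\{1,\ldots,m\}$,
$\X=[n]\times[n]$, and $\X^+=\{(i,j)\in\X\mid i\leq j\}$. Pairs of integers
are ordered componentwise. The minor of $X$ with rows $\alpha$ and columns
$\beta$ is denoted by $[\alpha;\beta]$. Appending a last row $i$ and a last
column $j$ to it gives $[\alpha,i;\beta,j]$.

We use the description of ladders by their corners given in
\cite[Definitions~1.1 and~1.3]{go10}.

\begin{defn}\label{ladder}
A {\bf ladder} is a set of the form
$$\LL^+=\left\{(i,j)\in\X^+\;\left|\;
\begin{array}{l}
i\geq a_l \mbox{ or } j\geq b_l \mbox{ for } l=1,\ldots,u,\\
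i\leq c_l \mbox{ or } j\leq d_l \mbox{ for } l=1,\ldots,r
\end{array}\right.\right\}.$$
Choose points $(v_1,w_1),\ldots,(v_s,w_s)\in\LL^+$ with
$v_1\leq\ldots\leq v_s$ and $w_1\geq\ldots\geq w_s$, and positive integers
${\bf t}=(t_1,\ldots,t_s)$. Put
$$L_k=\{x_{ij}\mid (i,j)\in\LL^+,\ (i,j)\leq(v_k,w_k)\}.$$
The {\bf symmetric mixed ladder determinantal ideal} $I_{\bf t}(L)$ is
generated by the $t_k$-minors of $X$ with all entries in $L_k$, for
$k=1,\ldots,s$.
\end{defn}

In \cite{go10} the chosen points must also lie on the upper border of the
ladder and include its upper outside corners. We will not need these
restrictions. The following notation is better suited to induction.

\begin{notat}\label{blocks}
Fix a symmetric subset $\U\subseteq\X$ which is closed upwards in $\X$. Thus
\begin{equation}\label{first}
\alpha\times\beta\subseteq\U\quad\mbox{if and only if}\quad
(\min\alpha,\min\beta)\in\U
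\end{equation}
for all nonempty $\alpha,\beta\subseteq[n]$. A {\bf block} is a triple
$\tau=(v,w,t)$ of positive integers with $v\leq w\leq n$. Let $I(\tau)$ be
the ideal whose generators are the $t$-minors $[\alpha;\beta]$ with
$\alpha\subseteq[v]$, $\beta\subseteq[w]$, and
$\alpha\times\beta\subseteq\U$. Let
$$z(\tau)=(v-t+1,\,w-t+1)\in\ZZ^2.$$
A finite set $T$ of blocks is {\bf nested} if the intervals $[v,w]$ of its
blocks form a chain under inclusion. We set
$$I(T)=\sum_{\tau\in T}I(\tau),\qquad
\HH(T)=\{p\in\U\cap\X^+\mid p\leq z(\tau)\mbox{ for some }\tau\in T\}.$$
We call $T$ {\bf irredundant} if $z(\tau)\in\U$ for all $\tau\in T$, and
$z(\tau)\not\leq z(\sigma)$ for all distinct $\tau,\sigma\in T$.
\end{notat}

\begin{rmk}\label{translate}
The ideal $I_{\bf t}(L)$ equals $I(T)$ for the nested set
$T=\{(v_k,w_k,t_k)\mid k=1,\ldots,s\}$ and a suitable $\U$. Indeed, let $\U$
consist of the $(i,j)\in\X$ such that, for every $l$, $\min\{i,j\}\geq a_l$
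or $\max\{i,j\}\geq b_l$. The conditions involving $c_l,d_l$ hold for
$(v_k,w_k)$, hence for all smaller points. Therefore
$$L_k=\{x_{ij}\mid (i,j)\in\U,\ \min\{i,j\}\leq v_k,\
\max\{i,j\}\leq w_k\},$$
and the generators of $I(v_k,w_k,t_k)$ have their entries in $L_k$.
Conversely, let $[\alpha;\beta]$ have its entries in $L_k$, so that
$\alpha\times\beta\subseteq\U$. After transposing we may assume that
$\max\alpha\leq\max\beta$. Its last entry then shows that
$\alpha\subseteq[v_k]$ and $\beta\subseteq[w_k]$.
\end{rmk}

The first lemma is the normalization of \cite[Remarks~1.4]{go10}, in our
notation.

\begin{lemma}\label{prune}
Every nested set $T$ has an irredundant subset $T_0$ with $I(T_0)=I(T)$ and
$\HH(T_0)=\HH(T)$.
\end{lemma}

\begin{proof}
Let $\tau=(v,w,t)\in T$. If $z(\tau)\notin\U$, then no point of $\U$ is
$\leq z(\tau)$. A generator $[\alpha;\beta]$ of $I(\tau)$ would give such a
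point, namely $(\min\alpha,\min\beta)$. So $\tau$ contributes neither to
$\HH(T)$ nor to $I(T)$, and we discard it.

Suppose that $z(\tau)\leq z(\sigma)$ for another block
$\sigma=(v',w',t')\in T$. This means that $v-v'\leq t-t'$ and
$w-w'\leq t-t'$. If $[v,w]\subseteq[v',w']$, then $t\geq t'$, and a generator
of $I(\tau)$ has its first $t'$ rows in $[v']$ and all of its columns in
$[w']$. Laplace expansion along those rows gives
$I(\tau)\subseteq I(\sigma)$. If $[v,w]\supseteq[v',w']$, expand along the
first $t'$ columns instead. In both cases $\tau$ can be discarded.
\end{proof}

The second lemma is the only relation among minors that we need. In
\cite{go10} the corresponding role is played by \cite[Lemma~2.6]{go07}.

\begin{lemma}\label{identity}
Let $\tau=(v,w,t)$ be a block with $t\geq2$. Let $N$ be the ideal generated
by those generators of $I(\tau)$ which omit row $v$ or column $w$. Let $\PP$
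be the set of pairs $(\alpha,\beta)$ of $(t-1)$-subsets
$\alpha\subseteq[v-1]$, $\beta\subseteq[w-1]$ with
$\alpha\times\beta\subseteq\U$. Then for all
$(\alpha,\beta),(\gamma,\delta)\in\PP$
$$[\gamma;\delta]\,[\alpha,v;\beta,w]\equiv
[\alpha;\beta]\,[\gamma,v;\delta,w]\pmod N.$$
\end{lemma}

\begin{proof}
Exchanging the two pairs if necessary, assume that
$\min\alpha\leq\min\gamma$. Let $\lambda_j$, for $j\in\beta\cup\{w\}$, be the
cofactors of the last row of $[\alpha,v;\beta,w]$. Let $\mu_i$, for
$i\in\gamma\cup\{v\}$, be the cofactors of the last column of
$[\gamma,v;\delta,w]$. Summing the products $\mu_ix_{ij}\lambda_j$ in the two
possible orders gives
$$\sum_{i\in\gamma\cup\{v\}}\mu_i\,[\alpha,i;\beta,w]=
\sum_{j\in\beta\cup\{w\}}\lambda_j\,[\gamma,v;\delta,j].$$
Every position in these minors is $\geq(\min\alpha,\min\beta)$ or
$\geq(\min\gamma,\min\delta)$, hence lies in $\U$. So each of them is zero
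or, up to sign, a generator of $I(\tau)$. Those with $i\neq v$ omit row $v$,
and those with $j\neq w$ omit column $w$. Modulo $N$ only the terms $i=v$ and
$j=w$ remain, and $\mu_v=[\gamma;\delta]$, $\lambda_w=[\alpha;\beta]$.
\end{proof}

\section{G-biliaison of ideals of minors in a symmetric ladder}

Our inductive step concerns generators of the form $yq+r$, where the
indeterminate $y$ does not occur in $q$ or $r$. This is the setting of
geometric vertex decomposition, due to Knutson, Miller and Yong \cite{kn09}.
The closest earlier work on the method is that of Klein and Rajchgot
\cite{kl21}. They obtain an elementary G-biliaison from such a decomposition
by multiplying by a fraction $(yq+r)/q$ (see also
\cite[Proposition~3.1]{de25}). They prove that homogeneous geometrically
vertex decomposable ideals are radical and glicci, and they use congruences
like those in Lemma~\ref{monic} as a criterion for Gr\"obner bases.
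Lemma~\ref{monic} should be regarded as a version of their argument which
needs no term order, degeneration, or Hilbert function.

To apply the results of \cite{kl21} as they stand, one has to establish
Gr\"obner bases. For symmetric mixed ladders, Gorla, Migliore and Nagel
\cite{go13} derive these from the theorem that we wish to prove. Escobar,
Fink, Rajchgot and Woo \cite{es21} obtain Gr\"obner bases for a larger family
in characteristic zero, through Kazhdan-Lusztig varieties and subword
complexes. The idea of making the liaison induction self-contained appears,
for one-sided ladders, in the appendix of \cite{go13}. Proving by induction
that all members of a large family of determinantal ideals are radical and
Cohen-Macaulay goes back to Hochster and Eagon \cite{ho71}.

\begin{defn}[\cite{ha07}; \cite{go10}, Definition~2.2]\label{bil}
An ideal $J\subseteq R$ is {\bf generically Gorenstein} if $(R/J)_P$ is
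Gorenstein for every minimal prime $P$ of $J$. Let $I,I'$ be homogeneous
ideals of pure height $c$. Suppose that both contain a homogeneous,
Cohen-Macaulay, generically Gorenstein ideal $J$ of height $c-1$, and that
$I/J\cong[I'/J](-h)$ as graded $R/J$-modules. Then $I$ is obtained from $I'$
by an {\bf elementary G-biliaison} of height $h$ on $J$. The biliaison is
{\bf ascending} if $h>0$.
\end{defn}

A radical ideal is generically Gorenstein, since the localizations in
question are fields.

\begin{lemma}\label{monic}
Write $R=S[y]$, where $y$ is one of the indeterminates and $S$ is the
polynomial ring in the others. Let $J\subseteq R$ be generated by forms of
$S$, and let $f_i=yq_i+r_i$, for $i=1,\ldots,m$, be forms of degree at least
$2$ with $q_i,r_i\in S$. Put
$$I'=J+(q_1,\ldots,q_m),\qquad I=J+(f_1,\ldots,f_m).$$
Assume that $J$ and $I'$ are radical and Cohen-Macaulay, of heights $c-1$ and
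$c$, and that $q_if_j\equiv q_jf_i\pmod J$ for all $i,j$. Then $I$ is radical
and Cohen-Macaulay of height $c$, and it is obtained from $I'$ by an
elementary G-biliaison of height $1$ on $J$.
\end{lemma}

\begin{proof}
Let $A=S/(J\cap S)$, $\q=(q_1,\ldots,q_m)A$, and $d=\dim A$. Then $R/J=A[y]$
and $I'/J=\q[y]$. The graded rings $A$ and $A/\q$ are reduced and
Cohen-Macaulay, of dimensions $d$ and $d-1$. Hence $\q$ lies in no associated
prime of $A$, and it contains a nonzerodivisor $q=\sum a_iq_i$, with
$a_i\in A$. Let $\rho=(\sum a_ir_i)/q$ in the total ring of fractions $Q$ of
$A$. In $Q[y]$ we have
$$qf_j=q_j\sum a_if_i=q_j\,q\,(y+\rho).$$
So $f_j=(y+\rho)q_j$ for all $j$, and
\begin{equation}\label{key}
I/J=(y+\rho)\cdot\q[y].
\end{equation}
Being monic, $y+\rho$ is a nonzerodivisor. Multiplication by it sends each
$q_j$ to $f_j$, and is therefore a graded isomorphism $[I'/J](-1)\cong I/J$.

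The rings $R/J$ and $R/I'$ have depths $d+1$ and $d$. Applying the depth
lemma to
$$0\to I'/J\to R/J\to R/I'\to0\quad\mbox{and}\quad
0\to I/J\to R/J\to R/I\to0,$$
we get $\depth I/J=\depth I'/J\geq d+1$, and then $\depth R/I\geq d$. On the
other hand $\dim R/I\leq d$, since $I/J$ contains the nonzerodivisor
$(y+\rho)q$. Hence $I$ is Cohen-Macaulay of height $c$, and all the
conditions of Definition~\ref{bil} hold with $h=1$.

If $I$ is not radical, choose $g\in A[y]$ with $g\notin I/J$ and
$g^2\in I/J$, of least degree in $y$. Let $ay^e$ be its leading term. As $A$
is reduced, $g^2$ has leading term $a^2y^{2e}$. By (\ref{key}) we have
$e\geq1$ and $a^2\in\q$, hence $a\in\q$. Then $g-(y+\rho)ay^{e-1}$ is
congruent to $g$ modulo $I/J$ and has smaller degree, a contradiction.
\end{proof}

We can now prove the main result. The ideals $I'$ and $J$ in the proof, and
the set $\HH(T)$ which computes the height, are the ones introduced in
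\cite{go10}.

\begin{thm}\label{main}
Let $T$ be a nested set of blocks. Then $I(T)$ is radical and Cohen-Macaulay
of height $|\HH(T)|$. It is obtained from the ideal
$(x_{ij}\mid(i,j)\in\HH(T))$ by a sequence of at most
$\sum_{(v,w,t)\in T}(t-1)$ elementary G-biliaisons of height $1$.
\end{thm}

\begin{proof}
We use induction on the cardinality of
$\D(T)=\bigcup_{(v,w,t)\in T}[v]\times[w]$. Since $v\leq w$ in every block,
\begin{equation}\label{flip}
i\leq j\ \mbox{ and }\ (j,i)\in\D(T)\quad\mbox{imply}\quad(i,j)\in\D(T).
\end{equation}
By Lemma~\ref{prune} we may take $T$ to be irredundant. If $T$ is empty or
all of its blocks have $t=1$, then $I(T)=(x_{ij}\mid(i,j)\in\HH(T))$ by
(\ref{flip}), and we are done.

Otherwise choose $\tau=(v,w,t)\in T$ with $t$ maximal. Then $t\geq2$, and
$v\geq t$ because $z(\tau)\in\U$. Define two new sets of blocks:
\begin{itemize}
\item $T'$, by replacing $\tau$ with $(v-1,w-1,t-1)$;
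\item $T''$, by replacing $\tau$ with $(v-1,w,t)$ and, if $v<w$, also with
$(v,w-1,t)$.
\end{itemize}
We check the hypotheses of Lemma~\ref{monic} for $I=I(T)$, $I'=I(T')$,
$J=I(T'')$, $y=x_{vw}$, and $c=|\HH(T)|$.

Any other block $\sigma=(v',w',t')$ of $T$ has $v'<v$ or $w'<w$, since
otherwise $t'\leq t$ would give $z(\tau)\leq z(\sigma)$. Hence $\D(T')$ and
$\D(T'')$ are contained in $\D(T)\setminus\{(v,w)\}$. As $T$ is nested, it
also follows that
$$[v',w']\supseteq[v-1,w]\quad\mbox{or}\quad[v',w']\subseteq[v,w-1].$$
The intervals of the new blocks lie between $[v,w-1]$ and $[v-1,w]$. So $T'$
and $T''$ are nested, and the induction hypothesis applies to both.

Write $z(\tau)=(a,b)$. The new block of $T'$ has the same point $(a,b)$. The
new blocks of $T''$ have the points $(a-1,b)$ and, if $a<b$, $(a,b-1)$. Since
$T$ is irredundant, $(a,b)\in\HH(T)$ and
$$\HH(T')=\HH(T),\qquad\HH(T'')=\HH(T)\setminus\{(a,b)\}.$$
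Thus $I'$ and $J$ are radical and Cohen-Macaulay, of heights $c$ and $c-1$.

Let $N$ and $\PP$ be as in Lemma~\ref{identity}, and put
$$q_{\alpha\beta}=[\alpha;\beta],\qquad
f_{\alpha\beta}=[\alpha,v;\beta,w]\qquad\mbox{for }(\alpha,\beta)\in\PP.$$
The ideal of the new block of $T'$ is generated by the $q_{\alpha\beta}$, and
it contains $N$ by Laplace expansion. The ideals of the new blocks of $T''$
add up to $N$: when $v=w$, a minor omitting column $w$ is the transpose of
one omitting row $v$. By (\ref{first}), the generators of $I(\tau)$ which use
both row $v$ and column $w$ are exactly the $f_{\alpha\beta}$. Therefore
$$I'=J+(q_{\alpha\beta}\mid(\alpha,\beta)\in\PP),\qquad
I=J+(f_{\alpha\beta}\mid(\alpha,\beta)\in\PP).$$
Since $(v,w)\notin\D(T'')$, (\ref{flip}) applied to $T''$ shows that $y$ does
not occur in the generators of $J$. Within $[v]\times[w]$ it occurs only in
position $(v,w)$, so $f_{\alpha\beta}=yq_{\alpha\beta}+r_{\alpha\beta}$ with
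$q_{\alpha\beta}$ and $r_{\alpha\beta}$ free of $y$. The required congruences
are those of Lemma~\ref{identity}.

By Lemma~\ref{monic}, $I$ is radical and Cohen-Macaulay of height $c$, and it
is obtained from $I'$ by an elementary G-biliaison of height $1$. Appending
this biliaison to the sequence for $T'$ completes the induction.
\end{proof}

Over an algebraically closed field, two ideals related by an elementary
G-biliaison are G-linked in two steps (\cite{kl01}, \cite{ha07}). We use this
fact only for the second assertion below. The first one is immediate from
Remark~\ref{translate} and Theorem~\ref{main}.

\begin{cor}[\cite{go10}, Theorem~2.4 and Corollary~2.5]\label{glicci}
For every symmetric mixed ladder determinantal ideal $I_{\bf t}(L)$, a finite
sequence of ascending elementary G-biliaisons leads from an ideal of linear
forms to $I_{\bf t}(L)$. If $K$ is algebraically closed, the two ideals are
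joined by at most $2(t_1+\ldots+t_s-s)$ G-links, so $I_{\bf t}(L)$ is glicci.
\end{cor}

This completes the proof of Gorla's theorem. Primality, which is an input to
the proof in \cite{go10}, can now be obtained as a consequence.

\begin{prop}\label{prime}
For every nested set $T$, the ideal $I(T)$ is prime.
\end{prop}

\begin{proof}
Let $E=K[x_{ij}\mid(i,j)\in\X^+\setminus\HH(T)]$. We show that $I(T)$ is
prime and that $I(T)\cap E=0$, keeping the induction and the notation of the
two previous proofs. Both claims are clear in the linear case. In the
inductive step, $I'$ and $J$ are prime and $I'\cap E=0$. By (\ref{key}), the
leading coefficient in $y$ of a nonzero element of $I$ belongs to $I'$. Hence
$I\cap E=0$.

Let $M$ be the $t\times t$ submatrix of $X$ with rows $a,\ldots,v$ and
columns $b,\ldots,w$. Let $M_{ij}$ be the minor which omits its $i$-th row
and $j$-th column. Let $M_0$ be the minor which omits its first and last rows
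and columns, with $M_0=1$ if $t=2$. The Desnanot-Jacobi identity reads
$$M_{1t}M_{t1}=M_{11}M_{tt}-M_0\det M.$$
Since $(a,b)$ is maximal in $\HH(T)$, all entries of $M$ except the first lie
in $E$. Minors of $X$ are nonzero, by induction on their size, because the
last entry of a submatrix occurs in it only once. So the left side is a
nonzero element of $E$, and it is not in $I'$. As $M_{tt}\in I'$, we get
$\det M\in I\setminus I'$.

A minimal prime $P$ of $I$ thus differs from the prime $I'$ and has the same
height. So $q_i\notin P$ for some $i$. In $A[q_i^{-1}][y]$ the ideal $I/J$
extends to the prime ideal $(y+\rho)$, whence
$P/J=\{g\in A[y]\mid g(-\rho)=0\}$. The radical ideal $I$ therefore has only
one minimal prime.
\end{proof}

\end{document}
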